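\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\ER}{\mathbb{R}}\newcommand{\EN}{\mathbb{N}}
\newcommand{\PE}{\mathbb{P}}\newcommand{\ES}{\mathbb{E}}
\newcommand{\ut}{\underline{t}}\newcommand{\ur}{\underline{r}}
\newcommand{\Pinf}[1]{{\cal P}^{(\infty,#1)}}
\newcommand{\HB}{\mathbf{(B)}}\newcommand{\HS}{\mathbf{(S_D)}}
\newcommand{\HC}{\mathbf{(C_D)}}\newcommand{\Eg}{\mathbf{(E_\gamma)}}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}\newtheorem{definition}{Definition}
\theoremstyle{remark}\newtheorem{remark}{Remark}

\title{\textbf{Convergence to equilibrium for Stochastic Differential Equations driven by a Gaussian noise with singular spectrum}}
\author{Claude}
\date{Autonomous unpublished manuscript}
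\begin{document}
\maketitle

\begin{abstract}
We consider SDEs with an additive Gaussian noise with stationary increments and a drift which is dissipative only at large distances. Existing convergence results for such equations rely on the innovation of the noise. We treat noises with purely singular spectrum, which have no innovation: their past determines their future. If the spectral measure gives at least a polynomial mass to every interval and has dimension $D>0$, we prove that the solution and its Euler scheme forget their initial condition in total variation at rate $\exp(-t^\theta)$ for every $\theta<D$. The exponent $D$ is optimal, so that the fractal dimension of the spectrum governs the relaxation to equilibrium. We also obtain the almost sure convergence of the functional empirical measures to a single stationary solution, and a bound on the error of the Euler scheme which is uniform in time.
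\end{abstract}

\noindent\textit{AMS classification (2020)}: 60G10, 60G15, 60H10, 60H35, 37A25.

\section{Introduction}
A dissipative system subject to a stationary random force is expected to settle into a statistical steady state which does not depend on its starting point. For a white noise, this is explained by the fresh randomness injected at each instant. When the force is correlated in time, it is natural to ask how much fresh randomness is needed. This paper shows that, for a large class of Gaussian forces, none is needed.

We study the $\ER^d$-valued equation
\begin{equation}\label{sde}
dX_t=b(X_t)dt+dZ_t,
\end{equation}
where $Z$ is a continuous centered Gaussian process with stationary increments. Cohen and Panloup \cite{CP} considered it under a mere decay assumption on the covariance of the increments. They proved that the functional empirical measures of the Euler scheme are tight and that their limit points lead to stationary solutions. They identified a unique limit when $b$ is strictly contractive, a case where the noise plays no role in the loss of memory.

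Without contraction, the known results use the conditional distribution of the future of the noise given its past. This is so in the work of Hairer \cite{H05} on the fractional Brownian motion, in its extensions \cite{FP,DPT}, and in the discrete-time results of \cite{H09,V}. Faster rates were obtained by Panloup and Richard \cite{PR} for purely nondeterministic Gaussian noises and drifts with no repulsive region, and by Li and Sieber \cite{LS} for weakly repulsive drifts (see also \cite{PP}). The recent theory of Kuksin and Shirikyan \cite{KS1,KS2} for bounded stationary noises, continued in \cite{GK}, assumes that these conditional distributions are regular. If the spectral measure of $Z$ is singular, which the assumptions of \cite{CP} allow, they are Dirac masses. To our knowledge, no convergence result was available for general non-contractive drifts in that case.

Our main result (Theorem \ref{main}) covers in particular every singular doubling spectral measure, with no restriction on the strength of the repulsion of $b$ or on the size of the noise. The proof combines two observations. First, a singular measure is so concentrated that a large oscillation of the noise can last for a time $m$ with probability $e^{-o(m)}$, and such an oscillation brings all the solutions exponentially close to each other. Before time $T$, one therefore sees many episodes which shrink distances by \emph{any} prescribed power of $T$. Second, if no interval of frequencies has too small a mass, the restriction of $Z$ to $[0,T]$ contains an independent white component whose amplitude is a \emph{fixed} negative power of $T$. This component disappears as $T\to+\infty$, but it is large enough to merge two solutions after such an episode.

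The scheme ``get the paths close, then stick them'' comes from \cite{H05}, and the use of the noise to produce contraction from \cite{PR,LS} and, for linear systems, from \cite{ACW}. Conditioning on a part of the noise gives a Markov chain in a random environment, as in \cite{GR}. The new point is the comparison of the two scales above.

Section \ref{sec2} contains the assumptions and the results. In Section \ref{sec3} we construct and count the synchronization episodes, and in Section \ref{sec4} we extract the white component and build the coupling. Section \ref{sec5} deals with the long time behavior for a fixed step, and Section \ref{sec6} with the limit of vanishing step. In Section \ref{sec7} we prove that the exponent is optimal and give two further properties. The Appendix checks the assumptions on examples.

\section{Framework and main results}\label{sec2}
We write $|\cdot|$ for the Euclidean norm and the associated operator norm, $|I|$ for the length of an interval, and $\hat f(\omega)=\int e^{i\omega t}f(t)dt$. For probabilities $P,Q$ on ${\cal C}(\ER_+,\ER^d)$ and $\lambda>0$, the total variation distance on the window $[0,\lambda]$ is
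$$\|P-Q\|_\lambda=\sup|P(F)-Q(F)|,$$
the supremum being over measurable $F$ with $|F|\le1$ which depend only on the path on $[0,\lambda]$. Positive constants $c,C$ may change from line to line. They may depend on $b$, on the distribution of $Z$ and on fixed parameters such as $\theta$, but never on the step, the time or the initial condition.

We assume $Z_0=0$ and denote by $\mathsf M$ the (Hermitian matrix-valued) spectral measure of the increments:
$$\ES[Z_tZ_s^*]=\int_\ER\frac{(e^{i\omega t}-1)(e^{-i\omega s}-1)}{\omega^2}\,\mathsf M(d\omega).$$
Our assumption on the noise is a lower bound on $\mathsf M$. Let $D\in(0,1]$.

\medskip\noindent$\HS$: $\mathsf M\ge\mu I_d$ for a symmetric measure $\mu$ on $\ER$ with the following properties.
\begin{itemize}
\item[(i)] There exist $c>0$ and $N\ge1$ such that
$\mu([\omega,\omega+r])\ge c\,r^N(1+|\omega|)^{-N}$ for all $\omega\in\ER$, $r\in(0,1]$.
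\item[(ii)] There exists a singular measure $\nu\le\mu$ on $\ER_+$, with unbounded support, such that
$$\liminf_{r\to0}\frac{\log\nu([\omega-r,\omega+r])}{\log r}\ge D\qquad\text{for $\nu$-almost every }\omega.$$
\end{itemize}
\noindent$\HB$: $b=b_0+b_1$, where $b_1$ is ${\cal C}^2$ and bounded together with its first two derivatives, $b_0$ is Lipschitz continuous, and for some $\alpha>0$,
$$\langle b_0(x)-b_0(y),x-y\rangle\le-\alpha|x-y|^2\qquad\forall x,y\in\ER^d.$$

\begin{remark}\label{remB}
There is no smallness condition on $b_1$. Assumption $\HB$ holds for every Lipschitz drift which is strictly contractive outside a ball. It also holds under the hypothesis $\mathbf{(H_3)}$ of \cite{CP}, namely that $b$ is Lipschitz and
\begin{equation}\label{H3}
\langle b(x)-b(y),x-y\rangle\le\beta-\alpha|x-y|^2,
\end{equation}
as soon as $\nabla b$ is uniformly continuous (Lemma \ref{drift}). Multiple wells and chaotic vector fields are allowed.
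\end{remark}

\begin{remark}\label{remS}
Assumption $\HS$ is preserved if $Z$ is multiplied by an invertible matrix, however small, or if an independent Gaussian noise is added. It holds for some $D>0$ whenever $\mu$ is a nonzero singular doubling measure. The Appendix gives purely singular examples for every $D\in(0,1)$, and purely singular examples which satisfy the covariance assumption $\mathbf{(H_1)}$ of \cite{CP}.
\end{remark}

We treat the SDE and its Euler scheme together. For $\gamma>0$, we set $\ut=\gamma\lfloor t/\gamma\rfloor$ and call the elements of $\gamma\EN$ \emph{grid times}. For $\gamma=0$, we set $\ut=t$, and every $t\ge0$ is a grid time. For a grid time $s$ and $x\in\ER^d$, let $X^{s,x}$ be the solution to
$$X_t=x+\int_s^tb(X_{\ur})dr+Z_t-Z_s,\qquad t\ge s.\eqno\Eg$$
We write $X^x=X^{0,x}$ and denote by $P^{x,\gamma}_t$ the distribution of $X^x_{t+\cdot}$. The stepwise constant scheme of \cite{CP} is $(X^x_{\ut})_{t\ge0}$.

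\begin{definition}[see \cite{CP}]\label{def}
A continuous process $Y$ is a stationary solution to $\Eg$ if $(Y_t-Y_0-\int_0^tb(Y_{\ur})dr)_{t\ge0}$ is distributed as $Z$, and $Y_{t+\cdot}$ is distributed as $Y$ for every grid time $t$.
\end{definition}

\begin{theorem}\label{main}
Assume $\HB$ and $\HS$. There exists $\gamma_0>0$ such that, for every $\gamma\in[0,\gamma_0]$, $\Eg$ has a stationary solution whose distribution $\Pinf\gamma$ has the following properties.

\noindent1. For every $\theta\in(0,D)$ and $\kappa\ge1$, there exists $C$ such that, for every $x\in\ER^d$ and every grid time $t\ge1$,
\begin{equation}\label{rate}
\|P_t^{x,\gamma}-\Pinf\gamma\|_{t^\kappa}\le C(1+|x|)\exp(-t^\theta).
\end{equation}
2. Suppose moreover that $\mathsf M$ has no atom. Then, for every $x$ and every bounded measurable functional $F$ which depends on a bounded window,
$$\frac1t\int_0^tF(X^x_{\ur+\cdot})\,dr\xrightarrow{t\to+\infty}\Pinf\gamma(F)\quad a.s.$$
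In particular, the functional empirical measures $\frac1t\int_0^t\delta_{X^x_{\ur+\cdot}}dr$ converge weakly to $\Pinf\gamma$, $a.s.$
\end{theorem}

Thus the random set of limit points studied in \cite{CP} reduces to a single deterministic point, which is the same for all initial conditions. The next result controls the discretization. Let $d_\lambda$ be defined as $\|\cdot\|_\lambda$, with the further requirement that $F$ be $1$-Lipschitz for the uniform norm on $[0,\lambda]$. Set $\varepsilon_\gamma=\gamma+\sup_{t\le\gamma}\ES[|Z_t|^2]^{1/2}$.

\begin{theorem}\label{euler}
Assume $\HB$ and $\HS$, and let $\lambda>0$. For every $\gamma\in(0,\gamma_0]$ and $x\in\ER^d$,
$$\sup_{t\in\gamma\EN}d_\lambda(P_t^{x,\gamma},P_t^{x,0})\le C(1+|x|)\,\varepsilon_\gamma\big(\log(2+1/\varepsilon_\gamma)\big)^{(N+2)/D}.$$
The same bound, with $x=0$, holds for $d_\lambda(\Pinf\gamma,\Pinf0)$.
\end{theorem}

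To show that the exponent in \eqref{rate} cannot be improved, we take $d=1$ and use an upper bound on the dimension of the finite measure $\mathsf m(d\omega)=(1+\omega^2)^{-1}\mathsf M(d\omega)$.

\medskip\noindent$\HC$: $\int|\omega|^a\mathsf m(d\omega)<+\infty$ for some $a\in(0,2]$. For every $D'>D$, there is $\epsilon>0$ such that, for all large $T$, some union of at most $T^{D'}$ intervals of length $1/T$ carries $\mathsf m$ up to a mass $T^{-\epsilon}$.

\begin{theorem}\label{lower}
Let $d=1$ and $\gamma=0$, and assume $\HC$. Let $b$ be Lipschitz continuous, with $b(x_-)<0<b(x_+)$ for some $x_-<x_+$. Then, for every $\theta>D$ and all large $t$, the total variation distance between the distributions of $X_t^{x_+}$ and $X_t^{x_-}$ is at least $\exp(-t^\theta)$.
\end{theorem}

\begin{cor}\label{sharp}
Let $d=1$ and let $b$ satisfy $\HB$, with $b(x_-)<0<b(x_+)$ for some $x_-<x_+$. Assume $\HS$ and $\HC$ with the same $D$. Then, for every $\lambda>0$,
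$$\max_{x\in\{x_-,x_+\}}\|P_t^{x,0}-\Pinf0\|_\lambda=\exp\big(-t^{D+o(1)}\big)\qquad\text{as }t\to+\infty.$$
For every $D\in(0,1)$, there is a purely singular noise which satisfies both assumptions.
\end{cor}
\noindent The corollary follows from Theorems \ref{main} and \ref{lower} and from Example 1 in the Appendix.

\begin{remark}
In \cite{H05,PR}, total variation convergence holds for the whole future of the path. This is impossible for a singular spectrum (Proposition \ref{nocoal}), which explains the polynomial window in \eqref{rate}. Let us also point out what is not proved here. Theorem \ref{main} says nothing about spectral measures with gaps, or about absolutely continuous ones such as that of the fractional Brownian motion. It identifies the only stationary regime that can be reached from an initial value independent of $Z$. Uniqueness among all the solutions of Definition \ref{def}, which may anticipate the noise, is obtained only for $d=1$ (Proposition \ref{uniq1}).
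\end{remark}

\section{Synchronization of the solutions}\label{sec3}
Assumptions $\HB$ and $\HS$ are in force in Sections \ref{sec3} to \ref{sec6}. The aim of this section is Proposition \ref{count}, where we count the time intervals on which all the solutions contract. We fix $L\ge1$ which bounds $\sup|b_1|$ and the Lipschitz constants of $b$, $b_0$, $b_1$ and $\nabla b_1$. We always suppose $\gamma\le\alpha/L^2$, so that $\alpha\gamma\le1$.

\subsection{A contraction criterion}
\begin{lemma}\label{basic}
Let $s$ be a grid time, $w$ a continuous path and $f$ a locally integrable function. If $\dot U_t=b_0(w_{\ut}+U_{\ut})-b_0(w_{\ut})+f_t$ for $t\ge s$, then
$$|U_t|\le e^{-\alpha(t-s)/2}|U_s|+2\int_s^te^{-\alpha(t-r)/2}|f_r|dr.$$
\end{lemma}
\begin{proof}
For $\gamma=0$, differentiate $|U_t|^2$. For $0\le h\le\gamma$,
$$|u+h(b_0(y+u)-b_0(y))|^2\le(1-2\alpha h+L^2h^2)|u|^2\le e^{-\alpha h}|u|^2.$$
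Hence $|U_t|\le e^{-\alpha(t-\ut)/2}|U_{\ut}|+\int_{\ut}^t|f_r|dr$, and similarly over a full step. We iterate and use $e^{\alpha\gamma/2}\le2$.
\end{proof}

Let $\tau_0\le1/(3L)$ be a constant, to be fixed in Lemma \ref{contr}, and suppose $\gamma\le\tau_0/2$. We denote by $\tau\in[\tau_0/2,\tau_0]$ the largest grid time not exceeding $\tau_0$, and we call $J_k=[k\tau,(k+1)\tau]$ a \emph{cell}. In the rest of this section, $s\in\tau\EN$ is fixed and all the cells lie after $s$. For a continuous path $z$, define $\Sigma(z)$ by
$$\Sigma_t(z)=\int_s^tb_0(\Sigma_{\ur}(z))dr+z_t-z_s.$$
We compare it with the solutions to
\begin{equation}\label{pert}
dX_t=b(X_{\ut})dt+dz_t+v_tdt,\qquad t\ge s,\quad\text{where }|v_t|\le1.
\end{equation}
Set $R=1+4(L+1)/\alpha$. Lemma \ref{basic} gives
\begin{equation}\label{tube}
|X_t-\Sigma_t(z)|\le e^{-\alpha(t-s)/2}|X_s|+R-1.
\end{equation}
The possible expansion on the cell $J_k$ is measured by
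$$\Theta_k(z)=\sup_{|y|\le R}\Big|\frac1\tau\int_{J_k}\nabla b_1(\Sigma_{\ut}(z)+y)\,dt\Big|.$$

\begin{lemma}\label{contr}
One can choose $\tau_0$, depending only on $\alpha$ and $L$, such that the following holds. If $X$ and $X'$ solve \eqref{pert} on $J_k$ with the same $z$ and $v$, and stay within distance $R$ of $\Sigma(z)$ on $J_k$, then
$$|X_{(k+1)\tau}-X'_{(k+1)\tau}|\le\exp\big(\tau(\Theta_k(z)-3\alpha/4)\big)\,|X_{k\tau}-X'_{k\tau}|.$$
\end{lemma}
\begin{proof}
Here $C$ depends only on $\alpha$ and $L$. Set $\delta_t=X_t-X'_t$ and $\delta=\delta_{k\tau}$. By Gronwall's lemma, $|\delta_t-\delta|\le2L\tau|\delta|$ on $J_k$. Thus
$$\Big\langle\int_{J_k}\big(b_0(X_{\ut})-b_0(X'_{\ut})\big)dt,\delta\Big\rangle\le(-\alpha\tau+C\tau^2)|\delta|^2.$$
For $a\in[0,1]$, the path $Y^a=aX+(1-a)X'-\Sigma(z)$ satisfies $|Y^a|\le R$ and $|\dot Y^a|\le LR+L+1$ on $J_k$. We have
$$b_1(X_{\ut})-b_1(X'_{\ut})=\int_0^1\nabla b_1(\Sigma_{\ut}(z)+Y^a_{\ut})\,\delta_{\ut}\,da.$$
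Replacing $Y^a_{\ut}$ and $\delta_{\ut}$ by their values at $k\tau$, we get
$$\Big|\int_{J_k}\big(b_1(X_{\ut})-b_1(X'_{\ut})\big)dt\Big|\le(\tau\Theta_k(z)+C\tau^2)|\delta|.$$
Therefore $|\delta_{(k+1)\tau}|^2\le(1+2\tau(\Theta_k(z)-\alpha)+C\tau^2)|\delta|^2$, and it suffices to take $C\tau_0\le\alpha/2$.
\end{proof}

A \emph{block} $B$ is a union of $m$ consecutive cells, and $\Theta_B(z)$ is the mean of $\Theta_k(z)$ over these cells. We say that $B$ is \emph{synchronizing} if $\Theta_B(z)\le\alpha/2$. In the setting of Lemma \ref{contr}, such a block multiplies distances by at most $e^{-\alpha m\tau/4}$.

\subsection{The effect of fast oscillations}
The next lemma shows that a large and fast oscillation averages out $\nabla b_1$, whatever the rest of the forcing. Let $G'_j,G''_j$, $j\ge1$, be independent standard Gaussian vectors of $\ER^d$, and set $G_j=G'_j-iG''_j$.

\begin{lemma}\label{aver}
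There exist $A\ge1$, $\Delta\ge1$, $\eta\in(0,1)$ and $n\in\EN$, depending only on $\alpha$, $L$ and $d$, with the following property. Suppose that $\omega_1\ge\Delta$, $\omega_{j+1}-\omega_j\ge\Delta$ for $j<n$, and $\gamma\omega_n\le\eta$. Let $t_0\in\ER$, and let $e_1,\dots,e_n$ be continuous complex functions such that $|e_j|\le1$ on $\ER$ and $|e_j(t)-e^{i\omega_j(t-t_0)}|\le\eta$ on $J_k$. Set
\begin{equation}\label{u}
u_t=\frac A{\sqrt n}\sum_{j=1}^n{\rm Re}\big(G_je_j(t)\big).
\end{equation}
Then $\ES[\Theta_k(z+u)]\le\alpha/16$ for every continuous path $z$.
\end{lemma}
\begin{proof}
\textbf{Step 1}: Freezing the slow part. Write $\Sigma(z+u)=\Sigma+u+V$ with $\Sigma=\Sigma(z)$. Then $V_s=-u_s$ and
$$\dot V_t=b_0(\Sigma_{\ut}+u_{\ut}+V_{\ut})-b_0(\Sigma_{\ut}).$$
We have $\ES|u_t|\le A\sqrt d$ for every $t$. Lemma \ref{basic}, with $w=\Sigma+u$ and $|f_t|\le L|u_{\ut}|$, yields $\ES|V_t|+\ES|\dot V_t|\le C_1A$, where $C_1$ depends only on $\alpha,L,d$.

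Let $\bar u$ be defined as $u$, with $e^{i\omega_j(t-t_0)}$ in place of $e_j(t)$. On $J_k$, $\ES|u_{\ut}-\bar u_t|\le2A\sqrt d\,\eta$. Divide $J_k$ into $q$ intervals $J'$ of length $\tau'=\tau/q$, and set
$$H_{J'}(y)=\frac1{\tau'}\int_{J'}\nabla b_1(\Sigma_{\ut}+\bar u_t+y)\,dt.$$
If $t'$ is the left endpoint of $J'$, then $\ES|V_{\ut}-V_{t'}|\le C_1A(1/q+\eta)$ for $t\in J'$, and $\PE(|V_{t'}|>\rho)\le C_1A/\rho$ for $\rho>0$. Let ${\cal Y}$ be a finite $\eta$-net of the ball of radius $R+\rho$. Since $\nabla b_1$ is bounded by $L$ and $L$-Lipschitz,
\begin{equation}\label{step1}
\ES[\Theta_k(z+u)]\le\max_{J'}\ES\Big[\max_{y\in{\cal Y}}|H_{J'}(y)|\Big]+L\Big(\frac{C_1A}\rho+C_1A\Big(\frac1q+\eta\Big)+2A\sqrt d\,\eta+\eta\Big).
\end{equation}
\textbf{Step 2}: Mean and variance of $H_{J'}(y)$. The vector $\bar u_t$ has distribution ${\cal N}(0,A^2I_d)$. A Gaussian integration by parts gives $|\ES[\nabla b_1(x+\bar u_t)]|\le L/A$ for all $x$, so that $|\ES[H_{J'}(y)]|\le L/A$.

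The correlation matrix of $\bar u_t$ and $\bar u_r$ is $\varrho(t-r)I_d$, with $\varrho(t)=\frac1n\sum_j\cos(\omega_jt)$. By the Hermite expansion, the covariance of a function of $\bar u_t$ and a function of $\bar u_r$, both bounded by $L$, is at most $L^2|\varrho(t-r)|$. For $\omega\neq0$, the mean of $\cos(\omega(t-r))$ over $J'\times J'$ is at most $4/(\omega\tau')^2$. Expanding $\varrho^2$, we deduce that the mean of $\varrho(t-r)^2$ over $J'\times J'$ is at most $1/(2n)+4/(\Delta\tau')^2$. Consequently,
\begin{equation}\label{step2}
\ES\Big[\max_{y\in{\cal Y}}|H_{J'}(y)|\Big]\le\frac LA+({\rm Card}\,{\cal Y})\,dL\Big(\frac1{2n}+\frac{16q^2}{\Delta^2\tau_0^2}\Big)^{1/4}.
\end{equation}
We choose first $A$, then $\rho$, $q$ and $\eta$, and finally $n$ and $\Delta$, so that \eqref{step1} and \eqref{step2} give the result.
\end{proof}

\subsection{Synchronizing blocks are frequent}\label{secxi}
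Since $\nu$ has unbounded support, there are bounded intervals ${\cal I}_1<\dots<{\cal I}_n$ in $[\Delta,+\infty)$, at mutual distance at least $\Delta$, with $\nu({\cal I}_j)>0$. We set $\bar\omega=\sup{\cal I}_n$ and
$$\gamma_0=\min(\alpha/L^2,\ \tau_0/2,\ \eta/\bar\omega).$$
From now on $\gamma\in[0,\gamma_0]$. Let $\vartheta\in(0,D)$. By $\HS$(ii), the sets
$$\{\omega:\ \nu([\omega-r,\omega+r])\le r^\vartheta\text{ for all }r\le1/l\}$$
increase with $l$ to a set of full $\nu$-measure. For $l$ large, the intersection $K_j$ of this set with ${\cal I}_j$ has positive measure for each $j$. The union $K=\bigcup_jK_j$ then satisfies
\begin{equation}\label{frost}
\nu(K\cap I)\le C|I|^\vartheta\qquad\text{for every interval }I.
\end{equation}
A singular measure has infinite derivative at almost all of its points \cite[Theorem 7.15]{Ru}. Hence we can pick $\omega_j\in K_j$ such that
\begin{equation}\label{infdens}
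r^{-1}\nu(K_j\cap[\omega_j-r,\omega_j+r])\xrightarrow{r\to0}+\infty.
\end{equation}
Let $\xi$ be the smooth stationary centered Gaussian process with independent coordinates, each with covariance $\int_K\omega^{-2}\cos(\omega t)\,\nu(d\omega)$. Its Cameron--Martin space ${\cal H}$ consists of the functions
$$h_t={\rm Re}\int_K\omega^{-1}e^{i\omega t}\phi(\omega)\,\nu(d\omega),\qquad\|h\|_{\cal H}=\|\phi\|_{L^2(K,\nu;\mathbb C^d)}.$$
We shall use Strichartz's inequality \cite{St}: for $\ell\ge1$,
\begin{equation}\label{stri}
\int_s^{s+\ell}|\dot h_t|^2dt\le C\ell^{1-\vartheta}\|h\|_{\cal H}^2.
\end{equation}
Indeed, after inserting the weight $e^{-(t-s)^2/\ell^2}$, the left-hand side is at most
$$C\ell\iint_{K^2}e^{-\ell^2(\omega-\omega')^2/4}|\phi(\omega)||\phi(\omega')|\,\nu(d\omega)\nu(d\omega'),$$
and \eqref{stri} follows from \eqref{frost} and the Cauchy--Schwarz inequality.

The singularity of $\nu$ is used only in the following lemma.

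\begin{lemma}\label{cheap}
For every $\epsilon>0$, there exists $m_0$ such that, for every block $B$ of $m\ge m_0$ cells and every continuous path $\zeta$,
$$\PE\big(\Theta_B(\zeta+\xi)\le\alpha/4\big)\ge e^{-\epsilon m}.$$
\end{lemma}
\begin{proof}
Let $t_0$ be the left endpoint of $B$. Set $I_j=K_j\cap[\omega_j-\eta/m,\omega_j+\eta/m]$ and
$$e_j(t)=\frac1{\nu(I_j)}\int_{I_j}e^{i\omega(t-t_0)}\nu(d\omega).$$
Since $|B|\le m$, these functions satisfy the hypotheses of Lemma \ref{aver} on each cell of $B$. Define $u$ by \eqref{u}, with the $G_j$ independent of $\xi$. Then $u\in{\cal H}$ and, by \eqref{infdens},
$$\ES[\|u\|^2_{\cal H}]\le\chi(m):=\frac{2dA^2\bar\omega^2}n\sum_{j=1}^n\frac1{\nu(I_j)}=o(m).$$
By Lemma \ref{aver} and Markov's inequality, the events $\{\Theta_B(\zeta+\xi+u)\le\alpha/4\}$ and $\{\|u\|^2_{\cal H}\le4\chi(m)\}$ both have probability at least $3/4$. Hence there is a deterministic $h\in{\cal H}$ such that
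$$\|h\|^2_{\cal H}\le4\chi(m)\qquad\text{and}\qquad\PE\big(\Theta_B(\zeta+\xi+h)\le\alpha/4\big)\ge1/2.$$
The Cameron--Martin formula and the Cauchy--Schwarz inequality give $\PE(\xi+h\in E)^2\le\PE(\xi\in E)\exp(\|h\|_{\cal H}^2)$ for every Borel set $E$. The probability in the statement is thus at least $\frac14e^{-4\chi(m)}$.
\end{proof}

Let $C_2>0$, let $t\in\tau\EN$ with $\ell=t-s$ large, and set $m=\lceil C_2\log\ell\rceil$. We place in $[s+\ell/2,t]$ as many consecutive groups of $m+1$ cells as possible. Each group consists of a block of $m$ cells followed by one \emph{spare cell}. Let $W(z)$ be the number of these blocks which are synchronizing for $z$.

\begin{prop}\label{count}
Let $C_2>0$ and $\theta'\in(0,\vartheta)$. There exists $\ell_0$ such that, for $\ell\ge\ell_0$ and every continuous path $\zeta$,
$$\PE\big(W(\zeta+\xi)\le\ell^{\theta'}\big)\le\exp(-\ell^{\theta'}).$$
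\end{prop}
\begin{proof}
Let $\varphi:\ER_+\to[0,1]$ be $(4/\alpha)$-Lipschitz, equal to $1$ on $[0,\alpha/4]$ and to $0$ on $[\alpha/2,+\infty)$. Set
$$\Phi(\xi)=\sum_B\varphi(\Theta_B(\zeta+\xi))\le W(\zeta+\xi).$$
There are at least $c\ell/m$ blocks, so Lemma \ref{cheap} gives $\ES[\Phi(\xi)]\ge c\ell m^{-1}e^{-\epsilon m}$ for any given $\epsilon>0$ and $\ell$ large. For $h\in{\cal H}$, Lemma \ref{basic} and \eqref{stri} yield
\begin{align*}
|\Phi(\xi+h)-\Phi(\xi)|&\le\frac Cm\int_s^t|\Sigma_{\ur}(\zeta+\xi+h)-\Sigma_{\ur}(\zeta+\xi)|dr\\
&\le\frac Cm\int_s^t|\dot h_r|dr\le\frac Cm\,\ell^{1-\vartheta/2}\|h\|_{\cal H}.
\end{align*}
By Gaussian concentration for ${\cal H}$-Lipschitz functions \cite[Section 4.5]{Bo},
$$\PE\big(\Phi(\xi)\le\tfrac12\ES[\Phi(\xi)]\big)\le\exp\big(-c\,\ell^\vartheta e^{-2\epsilon m}\big).$$
Now $e^{-\epsilon m}\ge e^{-\epsilon}\ell^{-\epsilon C_2}$. If $2\epsilon C_2<\vartheta-\theta'$, then both $\frac12\ES[\Phi(\xi)]$ and $c\,\ell^\vartheta e^{-2\epsilon m}$ exceed $\ell^{\theta'}$ for $\ell$ large.
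\end{proof}

\section{Coupling on a finite horizon}\label{sec4}
The main result of this section is Proposition \ref{key}, a conditional form of the loss of memory. We first exhibit the white component of $Z$. Fix a nonnegative $\psi\in{\cal C}^\infty_c((0,\tau_0/2))$ with integral $1$, and set $\Psi_k(t)=\int_0^t\psi(r-k\tau)dr$. This function increases from $0$ to $1$ inside $J_k$.

\begin{lemma}\label{white}
There exists $T_0$ such that, for every $T\ge T_0$, $Z$ can be realized on $[0,T]$ as
\begin{equation}\label{dec}
Z_t=\zeta_t+\xi_t-\xi_0+\sigma\sum_{0\le k<T/\tau}g_k\Psi_k(t),\qquad\sigma=T^{-N-1}.
\end{equation}
Here $\xi$ is the process of Section \ref{secxi}, the $g_k$ are standard Gaussian vectors of $\ER^d$, $\zeta$ is a continuous centered Gaussian process, and $\zeta,\xi,g_0,g_1,\dots$ are independent.
\end{lemma}
\begin{proof}
Let $T\ge1$ and let $f$ be a real step function supported in $[0,T]$. Set $\phi(r)=\int f(t)\psi(t-r)dt$ and
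$$E(\omega)=(1+\omega^2)\hat\phi(\omega)=(1+\omega^2)\hat\psi(-\omega)\hat f(\omega).$$
This is the Fourier transform of a smooth function supported in $[-T,T]$. So $|E|$ attains its maximum at some $\omega_0$, and Bernstein's inequality gives $\|E'\|_\infty\le T\|E\|_\infty$. Hence $|E|\ge\frac12\|E\|_\infty$ on $I=[\omega_0,\omega_0+1/(2T)]$. On this interval, $(1+\omega^2)^2|\hat\psi(-\omega)|^2\le C(1+|\omega_0|)^{-N}$. It follows from $\HS$(i) that
$$\int|\hat f|^2d\mu\ge c(1+|\omega_0|)^N\mu(I)\|E\|_\infty^2\ge cT^{-N}\|E\|^2_\infty.$$
By Fourier inversion, $\|\phi\|_\infty\le\|E\|_\infty$. For $T$ large, we obtain
$$\sigma^2\sum_{0\le k<T/\tau}\phi(k\tau)^2\le C\sigma^2T^{N+1}\int|\hat f|^2d\mu\le\frac12\int|\hat f|^2d\mu.$$
Since $|\hat f|$ is even and $K\subset(0,+\infty)$, we also have $\int_K|\hat f|^2d\nu\le\frac12\int|\hat f|^2d\mu$.

Apply these two bounds to each coordinate of an $\ER^d$-valued step function $f$, and use $\mathsf M\ge\mu I_d$. We find that the variance of $\int\langle f,dZ\rangle$ is at least that of $\int\langle f,d(\xi+\sigma\sum_kg_k\Psi_k)\rangle$. The difference of the two covariances is therefore the covariance of a Gaussian process $\zeta$ on $[0,T]$, which we take independent of $\xi$ and of the $g_k$. The sum \eqref{dec} is distributed as $Z$ and so has a continuous version. Hence so does $\zeta$.
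\end{proof}

In this realization, we denote by ${\cal E}$ the $\sigma$-field generated by $(\zeta,\xi)$. For $s\in\tau\EN$, ${\cal G}_s$ is generated by ${\cal E}$ and the $g_k$, $k<s/\tau$. Given ${\cal E}$, the solutions observed at the times of $\tau\EN$ are Markov chains.

\begin{lemma}\label{minor}
There exists $p=p(d)>0$ with the following property. Fix a cell $J_k$ and a continuous path $z$. Let $\Gamma_x(g)$ be the value at time $(k+1)\tau$ of the solution started from $x$ at time $k\tau$ and driven by $z+\sigma g\Psi_k$. If $|x-x'|\le\sigma$, there is a pair $(g,g')$ of standard Gaussian vectors such that $\PE(\Gamma_x(g)=\Gamma_{x'}(g'))\ge p$.
\end{lemma}
\begin{proof}
We have $\Gamma_x(g)=x+\sigma g+z_{(k+1)\tau}-z_{k\tau}+\int_{J_k}b(X_{\ut})dt$. By Gronwall's lemma and $e^{L\tau}-1\le1/2$, the integral changes by at most $\frac12(|x-x'|+\sigma|g-g'|)$ when $(x,g)$ is replaced by $(x',g')$. Thus $\Gamma_x/\sigma$ is the sum of the identity and a $\frac12$-Lipschitz map. It is a $\frac32$-Lipschitz bijection with a $2$-Lipschitz inverse, and $|\Gamma_x(0)-\Gamma_{x'}(0)|\le\frac32\sigma$.

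On the unit ball centered at $\Gamma_x(0)/\sigma$, the densities of $\Gamma_x(g)/\sigma$ and $\Gamma_{x'}(g)/\sigma$ are then both at least $(2/3)^d(2\pi)^{-d/2}e^{-25/2}$. We take a maximal coupling of these two distributions and pull it back by the two bijections.
\end{proof}

We also need a moment bound. Apply Lemma \ref{basic} to $X_t-(Z_t-Z_{t_0})$ on an interval $[t_0,t_0+\tau]$, where $t_0$ is a grid time. On this interval,
$$|X_t|\le e^{-\alpha(t-t_0)/2}|X_{t_0}|+C\Big(1+\sup_{r\in[t_0,t_0+\tau]}|Z_r-Z_{t_0}|\Big).$$
Iterating, and using Fernique's theorem and the stationarity of the increments, we get
\begin{equation}\label{mom}
\sup_{t\ge s}\ES[|X_t^{s,x}|^2]^{1/2}\le C(1+|x|).
\end{equation}

\begin{prop}\label{key}
Let $\theta\in(0,D)$ and $\kappa\ge1$, and choose $\vartheta\in(\theta,D)$. Let $T\ge T_0$ and realize $Z$ as in \eqref{dec}. Let $s<t\le T$ belong to $\tau\EN$, with $T\le(t-s)^\kappa$. Let $F$ be a measurable functional of the path on $[t,T]$ with $|F|\le1$, and set $\bar F=\ES[F(X^{s,0})\,|\,{\cal E}]$. Then, for every grid time $s_0\le s$ and every $x\in\ER^d$,
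$$\ES\Big|\ES[F(X^{s_0,x})\,|\,{\cal G}_s]-\bar F\Big|\le C(1+|x|)\exp(-(t-s)^\theta).$$
\end{prop}
\begin{proof}
We may assume that $\ell=t-s$ is large. Since $\sigma\ge\ell^{-\kappa(N+1)}$, we can fix $C_2$, depending only on $\kappa,N,\alpha,L$, such that $m=\lceil C_2\log\ell\rceil$ satisfies
\begin{equation}\label{depth}
2R\,e^{-\alpha m\tau/4}\le\sigma.
\end{equation}
We use the blocks of Proposition \ref{count} for this $C_2$, with some $\theta'\in(\theta,\vartheta)$.

\smallskip\noindent\textbf{Step 1}: The coupling. Fix the path $z=\zeta+\xi$ and a point $y$ with $|y|\le e^{\alpha\ell/4}$. We build, cell after cell, two solutions started at time $s$ from $y$ and from $0$, driven by $z+\sigma\sum g_k\Psi_k$ and $z+\sigma\sum g'_k\Psi_k$ respectively. Suppose that $J_k$ is the spare cell of a synchronizing block, and that the distance between the solutions at time $k\tau$ belongs to $(0,\sigma]$. We then make an \emph{attempt}: we draw $(g_k,g'_k)$ as in Lemma \ref{minor}. On every other cell we take $g'_k=g_k$. Each of the sequences $(g_k)$ and $(g'_k)$ is i.i.d.\ standard Gaussian. After a successful attempt, the solutions agree up to time $T$.

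Let $\Omega_0$ be the event on which $\sigma\|\psi\|_\infty\max(|g_k|,|g_k'|)\le1$ for all $k$. As $\sigma\le1/T$,
$$\PE(\Omega_0^c)\le CTe^{-cT^2}\le Ce^{-\ell^\theta}.$$
On $\Omega_0$, both processes solve an equation of the form \eqref{pert}. By \eqref{tube}, they stay within distance $R$ of $\Sigma(z)$ after time $s+\ell/2$. By Lemma \ref{contr} and \eqref{depth}, their distance is at most $\sigma$ at the end of each synchronizing block. So, if $\Omega_0$ occurs and they have not met by time $t$, then $W(z)$ attempts have been made and have all failed. This has probability at most $(1-p)^{W(z)}$.

\smallskip\noindent\textbf{Step 2}: Conclusion. Set $Q(y)=\ES[F(X^{s,y})\,|\,{\cal E}]$, so that $\bar F=Q(0)$. By Step 1,
$$\sup_{|y|\le e^{\alpha\ell/4}}|Q(y)-Q(0)|\le2(1-p)^{W(\zeta+\xi)}+Ce^{-\ell^\theta}.$$
Since $\zeta$ and $\xi$ are independent, Proposition \ref{count} shows that the right-hand side has expectation at most $Ce^{-\ell^\theta}$. Finally, $\ES[F(X^{s_0,x})\,|\,{\cal G}_s]=Q(X_s^{s_0,x})$, and by \eqref{mom},
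$$\PE(|X_s^{s_0,x}|>e^{\alpha\ell/4})\le C(1+|x|)e^{-\alpha\ell/4}.\qedhere$$
\end{proof}

\section{Convergence when $t\to+\infty$}\label{sec5}
We now prove Theorem \ref{main}. The realization \eqref{dec} depends on $T$, so we use it only to bound expectations of functionals of $(Z_t)_{t\le T}$.

\subsection{Convergence in total variation}
Let $t\le t'\le2t$ be large grid times. By the stationarity of the increments, $P_t^{x,\gamma}$ is the distribution of $X^{t'-t,x}_{t'+\cdot}$. We apply Proposition \ref{key} to $X^{t'-t,x}$ and $X^{0,x'}$, with $T=t'+t^\kappa$ and the exponent $\kappa+1$. The two times of the proposition are the first and the last points of $\tau\EN$ in $[t'-t,t']$, which are at distance at least $t-1$. Since $\bar F$ is the same for both processes,
$$\|P_t^{x,\gamma}-P_{t'}^{x',\gamma}\|_{t^\kappa}\le C(1+|x|+|x'|)e^{-t^\theta}.$$
Summing these bounds along $t,2t,4t,\dots$ extends the inequality to all grid times $t'\ge t$.

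Hence $(P_t^{x,\gamma})_t$ is Cauchy in total variation on every bounded window, and its limit does not depend on $x$. These limits are consistent and define a probability $\Pinf\gamma$ on ${\cal C}(\ER_+,\ER^d)$, which satisfies \eqref{rate}. It is invariant under shifts by grid times, as a limit of shifted distributions. Under each $P_t^{x,\gamma}$, the process $w_\cdot-w_0-\int_0^\cdot b(w_{\ur})dr$ is distributed as $Z$, and this property passes to the limit. This proves the first part of the theorem.

\subsection{Convergence of the empirical measures}
Let $F$ depend on the window $[0,\lambda]$, with $|F|\le1$. For integers $a\ge0$ and $n\ge1$, set
$$S(a,n;x)=\sum_{k=a}^{a+n-1}F(X^{a\tau,x}_{k\tau+\cdot}),\qquad S(a,n)=S(a,n;0).$$
It suffices to prove that $S(0,n;x)/n\to\Pinf\gamma(F)$ $a.s.$ Indeed, we may apply this to the functional $w\mapsto\tau^{-1}\int_0^\tau F(w_{\ur+\cdot})dr$, which has the same mean as $F$. Weak convergence then follows by using a countable convergence-determining family. We show that $S$ is almost additive, and conclude in the spirit of \cite{De}.

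\begin{lemma}\label{add}
For all integers $1\le q\le n$,
$$\ES\Big|S(0,qn;x)-\sum_{i=0}^{q-1}S(in,n)\Big|\le C(1+|x|)\,q\,n^{3/4}.$$
\end{lemma}
\begin{proof}
We may assume that $n$ is large. Use \eqref{dec} with $T=n^2+\lambda$, and let $l=\lceil\sqrt n\rceil$, so that $T\le(l\tau)^5$. For $l\le k<n^2$, set
$$\bar F_k=\ES\big[F(X^{(k-l)\tau,0}_{k\tau+\cdot})\,\big|\,{\cal E}\big],$$
and set $\bar F_k=0$ for $k<l$. Fix $a$ and write $f_k=F(X^{a\tau,x}_{k\tau+\cdot})-\bar F_k$. If $a\le j$ and $j\tau+\lambda\le(k-l)\tau$, then $f_j$ is ${\cal G}_{(k-l)\tau}$-measurable, and Proposition \ref{key} gives
$$|\ES[f_jf_k]|\le C(1+|x|)e^{-(l\tau)^\theta}.$$
Each index $j$ has at most $Cl$ neighbors $k$ for which this bound is not available. Therefore, when $a+n'\le n^2$,
$$\ES\Big|S(a,n';x)-\sum_{k=a}^{a+n'-1}\bar F_k\Big|\le C(1+|x|)\sqrt{n'l}.$$
We apply this to the $q+1$ sums in the statement. The terms $\bar F_k$ cancel.
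\end{proof}

For $j\ge1$ and $i\ge0$, set
$$e_j(i)=2^{-j-1}\big|S(i2^{j+1},2^{j+1})-S(i2^{j+1},2^j)-S(i2^{j+1}+2^j,2^j)\big|.$$
This sequence is stationary in $i$, and $\ES[e_j(i)]\le C2^{-j/4}$ by Lemma \ref{add}. Let $e_j^*=\sup_{M\ge1}M^{-1}\sum_{i<M}e_j(i)$. The maximal ergodic inequality gives $\PE(e_j^*>2^{-j/8})\le C2^{-j/8}$, so that $\sum_je_j^*<+\infty$ $a.s.$

Fix an integer $q\ge1$ and let $n=q2^J$. By Lemma \ref{add} and the Borel--Cantelli lemma,
$$\frac1n\Big|S(0,n;x)-\sum_{i<q}S(i2^J,2^J)\Big|\xrightarrow{J\to+\infty}0\quad a.s.$$
By successive halvings, for $1\le j_0\le J$,
$$\frac1n\Big|\sum_{i<q}S(i2^J,2^J)-\sum_{i<n2^{-j_0}}S(i2^{j_0},2^{j_0})\Big|\le\sum_{j\ge j_0}e_j^*.$$
As $\mathsf M$ has no atom, the shift on the increments of $Z$ is weakly mixing \cite[Chapter 14]{CFS}. In particular, the shift by $2^{j_0}\tau$ is ergodic. By Birkhoff's theorem,
$$\frac1n\sum_{i<n2^{-j_0}}S(i2^{j_0},2^{j_0})\xrightarrow{J\to+\infty}2^{-j_0}\ES[S(0,2^{j_0})]\quad a.s.,$$
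and by \eqref{rate} this limit tends to $\Pinf\gamma(F)$ as $j_0\to+\infty$.

We conclude that, $a.s.$, $S(0,n;x)/n\to\Pinf\gamma(F)$ along $n=q2^J$ for every $q$. For a given $r$, every large integer is within a factor $1+2^{-r}$ of some $q2^J$ with $2^r\le q<2^{r+1}$. Since $F$ is bounded, the whole sequence converges. This ends the proof of Theorem \ref{main}.

\section{Convergence when $\gamma\to0$}\label{sec6}
In this section we prove Theorem \ref{euler}. The error of the scheme may grow exponentially along a given path of the noise. We absorb it in the white component.

\smallskip\noindent\textbf{Step 1}: Finite horizon. Let $T\ge T_0$ belong to $\tau\EN$, and use \eqref{dec}. Let $X$ be the solution to \eqref{sde} started from $x$. We define recursively a scheme $\tilde X$ with step $\gamma$, started from $x$ and driven by \eqref{dec} with $g_k$ replaced by
$$\tilde g_k=g_k-\delta_{k\tau}/\sigma,\qquad\text{where }\delta=\tilde X-X.$$
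For $t\in J_k$,
$$\delta_t=(1-\Psi_k(t))\,\delta_{k\tau}+\int_{k\tau}^t\big(b(\tilde X_{\ur})-b(X_r)\big)dr.$$
Set $E_k=L\int_{J_k}|X_r-X_{\ur}|dr$. Since $L\tau\le1/3$, we obtain
$$\sup_{J_k}|\delta|\le\tfrac32\big(|\delta_{k\tau}|+E_k\big),\qquad|\delta_{(k+1)\tau}|\le\tfrac12|\delta_{k\tau}|+\tfrac32E_k.$$
By \eqref{mom}, $\ES[E_k^2]^{1/2}\le C(1+|x|)\varepsilon_\gamma$. Thus $\ES[\sup_{J_k}|\delta|^2]^{1/2}\le C(1+|x|)\varepsilon_\gamma$ for every $k$.

The variable $\delta_{k\tau}$ is ${\cal G}_{k\tau}$-measurable. By the chain rule, the relative entropy of the distribution of $(\zeta,\xi,\tilde g)$ with respect to that of $(\zeta,\xi,g)$ is at most $\frac1{2\sigma^2}\sum_k\ES[|\delta_{k\tau}|^2]$. By Pinsker's inequality, $\tilde X$ and the true Euler scheme are at total variation distance at most $C(1+|x|)\varepsilon_\gamma\sqrt T/\sigma$ on $[0,T]$. Adding $\ES[\sup_{[0,T]}|\delta|]\le C(1+|x|)\varepsilon_\gamma T$, we find
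\begin{equation}\label{fin}
d_\lambda(P_t^{x,\gamma},P_t^{x,0})\le C(1+|x|)\,\varepsilon_\gamma T^{N+3/2}\qquad\text{if }t+\lambda\le T.
\end{equation}
\textbf{Step 2}: Infinite horizon. Choose $\theta<D$ such that $(N+3/2)/\theta\le(N+2)/D$. Let $t_*$ be the first grid time beyond $\max\big(1,\lambda,(\log(2+1/\varepsilon_\gamma))^{1/\theta}\big)$. For $t\le t_*$, the result follows from \eqref{fin} with $T\le Ct_*$. For $t\ge t_*$, \eqref{rate} shows that replacing $t$ by $t_*$ changes each of $P_t^{x,\gamma}$ and $P_t^{x,0}$ by at most $C(1+|x|)\varepsilon_\gamma$. The bound for the stationary distributions follows by letting $t\to+\infty$.\qed

\section{Properties of the convergence and of the stationary solution}\label{sec7}
We first prove Theorem \ref{lower}. We then explain why the window in \eqref{rate} is bounded, and treat uniqueness in dimension one.

\subsection{Optimality of the exponent}
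We extend $Z$ to the whole line. Let $O_t=\int_{-\infty}^te^{-(t-r)}dZ_r$ be the stationary Ornstein--Uhlenbeck process, whose spectral measure is $\mathsf m$. We need a small ball estimate (see \cite{FFM} for the relation between small balls and the singular part of the spectrum).

\begin{lemma}\label{ball}
Assume $\HC$. For every $\varepsilon>0$ and $\theta>D$, we have $\PE(\sup_{[0,t]}|O|\le\varepsilon)\ge\exp(-t^\theta)$ for all large $t$.
\end{lemma}
\begin{proof}
Choose $D'>D$ and $\iota>0$ with $(1+\iota)D'<\theta$. By $\HC$ with $T=t^{1+\iota}$, there are $n\le t^{(1+\iota)D'}$ disjoint intervals $I_j$, of length at most $t^{-1-\iota}$, which carry $\mathsf m$ up to a mass $t^{-\epsilon}$. Write
$$O_r=\int\cos(\omega r)\,dW_1(\omega)+\int\sin(\omega r)\,dW_2(\omega),$$
where $W_1,W_2$ are independent white noises with intensity $\mathsf m$. Let $O'_r$ be the orthogonal projection of $O_r$ on the span of the variables $W_1(I_j),W_2(I_j)$. The processes $O'$ and $O''=O-O'$ are independent.

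For $r\le t$, the function $\omega\mapsto e^{i\omega r}$ varies by at most $t^{-\iota}$ on each $I_j$. Hence $\ES[(O''_r)^2]\le Ct^{-\epsilon'}$, with $\epsilon'=\min(\epsilon,2\iota)$. Moreover,
$$\ES[(O''_r-O''_{r'})^2]\le\ES[(O_r-O_{r'})^2]\le C|r-r'|^a.$$
Combining the two bounds, $\ES[(O''_r-O''_{r'})^2]\le Ct^{-\epsilon'/2}|r-r'|^{a/2}$ on $[0,t]$. Kolmogorov's criterion on unit intervals gives $\ES[\sup_{[0,t]}|O''|^k]\le C_k\,t^{1-k\epsilon'/4}$ for $k$ large. So $\PE(\sup_{[0,t]}|O''|\le\varepsilon/2)\to1$.

On the other hand, $\sup_r|O'_r|\le\mathsf m(\ER)^{1/2}|G|$, where $G$ is a standard Gaussian vector of dimension at most $2n$. Thus $\PE(\sup_r|O'_r|\le\varepsilon/2)\ge(c/\sqrt n)^{2n}$, and the lemma follows by independence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
Let $L$ be the Lipschitz constant of $b$. Take $\varepsilon>0$ such that $(L+1)\varepsilon<\min(b(x_+),-b(x_-))$ and $2\varepsilon<x_+-x_-$. Set $\tilde O_r=O_r-e^{-r}O_0$. The processes $Y^\pm=X^{x_\pm}-\tilde O$ satisfy
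$$Y^\pm_0=x_\pm,\qquad\dot Y^\pm=b(Y^\pm+\tilde O)+\tilde O.$$
On the event $\{\sup_{[0,t]}|O|\le\varepsilon/2\}$, we have $|\tilde O|\le\varepsilon$ on $[0,t]$. The right-hand side of the equation is then positive at $x_+$ and negative at $x_-$. Hence $Y^+_t\ge x_+$ and $Y_t^-\le x_-$, so that $X_t^{x_-}<\bar x<X_t^{x_+}$ with $\bar x=(x_-+x_+)/2$. Since $X^{x_-}\le X^{x_+}$ always holds,
$$\PE(X_t^{x_+}>\bar x)-\PE(X_t^{x_-}>\bar x)=\PE(X_t^{x_-}\le\bar x<X_t^{x_+})\ge\PE\Big(\sup_{[0,t]}|O|\le\varepsilon/2\Big).$$
We conclude with Lemma \ref{ball}.
\end{proof}

\subsection{Absence of a coalescent coupling}
\begin{prop}\label{nocoal}
If $b$ is Lipschitz and $\mathsf M$ is singular, then $P_t^{x,0}$ and $P_t^{x',0}$ are mutually singular on ${\cal C}(\ER_+,\ER^d)$ for all $x\ne x'$ and $t\ge0$.
\end{prop}
\begin{proof}
The path of $X$ on $[t,+\infty)$ determines the increments of $Z$ on $[t,+\infty)$. By the Szeg\H o--Krein theorem \cite{DM}, applied to each coordinate, these determine $a.s.$ the increments on $[0,t]$. Solving the equation backward from $X_t$, we recover $X_0$. There is thus a measurable function of the path which equals $x$ under $P_t^{x,0}$ and $x'$ under $P_t^{x',0}$.
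\end{proof}

\subsection{Uniqueness in dimension one}
\begin{prop}\label{uniq1}
Assume $\HB$, $\HS$ and $d=1$. Then every stationary solution to \eqref{sde}, in the sense of Definition \ref{def}, has distribution $\Pinf0$.
\end{prop}
\begin{proof}
Let $Y$ be such a solution, and let $X^{\pm M}$ be the solutions started from $\pm M$ and driven by the noise of $Y$. They are ordered, and $X^M_t$ and $X^{-M}_t$ have the same limit distribution. Hence $\ES[\arctan X_t^M-\arctan X_t^{-M}]\to0$, and by tightness $X_t^M-X_t^{-M}\to0$ in probability. By Gronwall's lemma, this holds uniformly on $[t,t+\lambda]$. On $\{|Y_0|\le M\}$, $Y$ lies between these two solutions. Letting $t\to+\infty$, we get $d_\lambda({\cal L}(Y),\Pinf0)\le2\PE(|Y_0|>M)$, and $M$ is arbitrary.
\end{proof}

\section{Appendix}
We justify here Remarks \ref{remB} and \ref{remS}.

\begin{lemma}\label{drift}
A Lipschitz drift $b$ satisfies $\HB$ in each of the following cases.

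\noindent(i) For some $\alpha>0$, $\langle\nabla b(x)v,v\rangle\le-\alpha|v|^2$ for all $v$ and almost every $x$ outside a ball.

\noindent(ii) Inequality \eqref{H3} holds and $\nabla b$ is uniformly continuous.
\end{lemma}
\begin{proof}
(i) Take $b_1(x)=Mx/\sqrt{1+|x|^2}$ with $M$ large. Its Jacobian matrix is symmetric and at least $M(1+|x|^2)^{-3/2}I_d$.

(ii) Set $b^\lambda(x)=\ES[b(x+\lambda U)]$, where $U$ is a standard Gaussian vector. For a unit vector $v$, let $U'=U-2\langle U,v\rangle v$. By integration by parts, symmetry and \eqref{H3},
$$\langle\nabla b^\lambda(x)v,v\rangle=\frac1{4\lambda^2}\ES\big\langle b(x+\lambda U)-b(x+\lambda U'),\lambda(U-U')\big\rangle\le\frac\beta{4\lambda^2}-\alpha.$$
Take $\Lambda$ so large that $\beta/(4\Lambda^2)\le\alpha/2$, and $\lambda$ so small that $b-b^\lambda$ is $(\alpha/4)$-Lipschitz. Then $b_1=b^\lambda-b^\Lambda$ and $b_0=b-b_1$ satisfy $\HB$, with $\alpha/4$ in place of $\alpha$.
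\end{proof}

In the following examples, $\mathsf M=\mu I_d$ and $\nu$ is the restriction of $\mu$ to $\ER_+$.

\medskip\noindent\textbf{Example 1} (binomial spectra). Let $p\in(0,1/2)$, and let $\beta_p$ be the distribution of a point of $[0,1]$ whose binary digits are independent Bernoulli variables with parameter $p$. Let $\mu$ be the symmetric measure whose restriction to each $[k,k+1]$, $k\in\EN$, is a translate of $\beta_p$. We have $\int|\omega|^a\mathsf m(d\omega)<+\infty$ for $a<1$, so the associated process $Z$ has a continuous version.

An interval of length $r\le1$ contains a dyadic interval of length at least $r/4$, which gives $\HS$(i) with $N=\log_2(1/p)$. It is classical that $\beta_p$ is singular and has almost everywhere the local dimension
$$D=-p\log_2p-(1-p)\log_2(1-p).$$
This gives $\HS$(ii), and $D$ ranges over $(0,1)$.

For $\iota>0$, at most $2^{j(D+\iota)}$ dyadic intervals of generation $j$ have $\beta_p$-mass greater than $2^{-j(D+\iota)}$. By Hoeffding's inequality, the others have total mass at most $2^{-c(\iota)j}$. Since $\mathsf m(|\omega|>T^\iota)\le CT^{-\iota}$, taking $j=\lceil\log_2T\rceil$ shows that $\HC$ holds with the same $D$.

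\medskip\noindent\textbf{Example 2} (doubling spectra). Suppose that $\mu$ is nonzero and doubling: $\mu(2I)\le C\mu(I)$ for every interval $I$. Iterating this inequality gives $\HS$(i). It also implies that each half of an interval carries at most a fixed fraction, smaller than one, of its mass. Hence $\mu(I)\le C|I|^D$ locally, for some $D>0$. If $\mu$ is singular, $\HS$(ii) follows.

\medskip\noindent\textbf{Example 3} (decaying correlations). By \cite{Sa}, for $a\in(0,1/2)$ there is a singular probability on $[0,1]$ whose Fourier transform is $O(|t|^{-a})$. Put in each dyadic interval $I\subset\ER_+$ with $|I|\le1$ an affine copy of it, of mass $|I|^3(1+\inf I)^{-3}$. Let $\mu$ be the symmetrization of the sum. This measure is finite and singular, it satisfies $\HS$(i) with $N=3$, and $|\hat\mu(t)|\le C|t|^{-a}$. The last bound implies $\mu(I)\le C|I|^a$, so that $\HS$(ii) holds with $D=a$. The variance of each coordinate of $Z_t$ has second derivative $2\hat\mu(t)$. Therefore $Z$ also satisfies the assumption $\mathbf{(H_1)}$ of \cite{CP}.

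\end{document}
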